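# Beyond the quantum KKL inequality: fractional gradient moments, Fourier tails, and failure at the endpoint

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be a self-adjoint unitary on $n$ qubits with largest $L_2$-influence $\delta$. We prove
$$\tau(|\nabla T|^q)\ge c\,\mathrm{Var}(T)\,\bigl(1+(q-1)\log(1/\delta)\bigr)^{q/2},\qquad 1\le q\le2 .$$
The case $q=2$ is the recently proved quantum KKL inequality. For every $q>1$ we obtain the Eldan–Gross inequality with $L_2$-influences in place of $L_1$-influences, and we show that this is false at $q=1$. We also prove a quantum Bourgain tail theorem with the optimal rate, and the optimal KKL inequality in every local dimension. Finally, we show that the theorems of Benjamini–Kalai–Schramm, Talagrand and Friedgut all fail for $L_2$-influences, and we prove a substitute for Friedgut's theorem.

## 1. Introduction

### 1.1 Notation

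Let $\mathcal M=M_m(\mathbb C)^{\otimes n}$ with $m\ge2$. Qubits are the case $m=2$. Let $\tau$ be the normalized trace, $\|X\|_p^p=\tau(|X|^p)$, $\langle X,Y\rangle=\tau(X^*Y)$ and $\mathrm{Var}(X)=\|X-\tau(X)\|_2^2$. Following Montanaro and Osborne [MO], call $T$ *Boolean* if $T=T^*$ and $T^2=1$, and *balanced* if also $\tau(T)=0$. We always assume $T\ne\pm1$.

Let $E_j:\mathcal M\to\mathcal M$ be the normalized partial trace over site $j$. Put
$$E_H=\prod_{j\in H}E_j,\qquad d_j=\mathrm{id}-E_j,\qquad \Delta=\sum_jd_j,\qquad P_t=e^{-t\Delta},\qquad |\nabla X|=\Bigl(\sum_j|d_jX|^2\Bigr)^{1/2}.$$
The $L_p$-influence of site $j$ is $\|d_jT\|_p^p$. Write
$$\delta(T)=\max_j\|d_jT\|_2^2,\qquad \mathrm{Inf}(T)=\sum_j\|d_jT\|_2^2,\qquad M_p(T)=\sum_j\|d_jT\|_p^{2p}.$$
For Boolean functions on $\{\pm1\}^n$ the $L_p$-influence does not depend on $p$. In the quantum case $\|d_jT\|_2^2\le2\|d_jT\|_p^p$ for $1\le p\le2$, and the left side can be far smaller. So statements with $L_2$-influences are the strongest in this range.

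Let $\Pi_l$ project onto the eigenspace of $\Delta$ with eigenvalue $l$. For qubits this is the span of the Pauli strings of weight $l$. Define $\Pi_{\le D}$ and $\Pi_{>D}$ accordingly, and put $W_l(X)=\|\Pi_lX\|_2^2$. For the Boolean $T$ under consideration, write
$$W_{>D}=\sum_{l>D}W_l(T),\qquad I_{\le D}=\sum_{l\le D}l\,W_l(T),\qquad \mathcal N(D)=\frac{I_{\le D}}D+W_{>D}.$$
Up to constants, $\mathcal N(D)$ is the noise sensitivity of $T$ at noise rate $1/D$. Set
$$K_q(T)=\sup_{D\ge1}D^{q/2}\mathcal N(D).$$
The letters $c,C$ denote positive absolute constants.

### 1.2 Previous results

Rouzé, Wirth and Zhang [RWZ] proved quantum KKL and Talagrand inequalities for $L_p$-influences with $p<2$, and a junta theorem involving $L_1$-influences. Jiao, Lin, Luo and Zhou [JLLZ1, Theorem 1.8] proved the dimension-free bound
$$\max_j\|d_jX\|_p^p\ge\frac14\exp\Bigl(-\frac C{2-p}\cdot\frac{\sum_j\|d_jX\|_p^p}{\mathrm{Var}(X)}\Bigr),\qquad 0\le X\le1,\quad 1\le p<2 .$$
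The case $p=1$ is also due to Blecher, Gao and Xu [BGX]. Theorem 1.11 of [JLLZ1] is the quantum Eldan–Gross inequality for Boolean $T$ on qubits:
$$\tau(|\nabla T|)\ge c\,\mathrm{Var}(T)\sqrt{\log\bigl(1+1/M_1(T)\bigr)}.\tag{1}$$
Chang and Li [CL] obtained related bounds for the moments $\tau(|\nabla T|^q)$, $1\le q\le2$. Dong, Gao, Ou, Yao and Zhou [DGOYZ] extended results of [RWZ] to $m>2$. None of these results gives KKL for $L_2$-influences.

That problem, posed in [MO], was solved in September 2026 by Jiao, Lin, Luo and Zhou [JLLZ2]. They proved, for Boolean $T$ on qubits,
$$\mathrm{Inf}(T)\ge2^{-11}\,\mathrm{Var}(T)\log\frac1{\delta(T)},\qquad\text{and hence}\qquad \delta(T)\ge2^{-12}\,\mathrm{Var}(T)\frac{\log n}n.\tag{2}$$
To my knowledge, (2) is the strongest previous result for $L_2$-influences.

### 1.3 New results

**Theorem 1.** Let $T$ be Boolean, $1\le q\le2$ and $0<\delta\le1$. Let $H\subseteq[n]$ be such that $\|d_j\Pi_{\le1/\delta}T\|_2^2\le\delta$ for all $j\notin H$. Put
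$$\Lambda=1+\frac{(q-1)\log(1/\delta)}{1+(q-1)\log m}.$$
Then
$$c\,\Lambda^{q/2}\,\mathrm{Var}(E_HT)\ \le\ K_q(T)\ \le\ 8\,\tau(|\nabla T|^q).$$

Since $\mathcal N(D)\le\min(\mathrm{Var}(T),\mathrm{Inf}(T)/D)$, we have $K_q(T)\le\mathrm{Var}(T)^{1-q/2}\mathrm{Inf}(T)^{q/2}$. So the case $m=2$, $H=\emptyset$, for any one fixed $q>1$, already implies (2) up to the constant. For $q<2$ the theorem needs no bound on the total influence. Indeed, weight $\eta$ at level $l$ contributes $\eta l$ to $\mathrm{Inf}(T)$ but at most $\eta l^{q/2}$ to $K_q(T)$.

**Corollary 2.** Let $T$ be Boolean and $1<q\le2$.

(a) For qubits, $\tau(|\nabla T|^q)\ge c\,\mathrm{Var}(T)\bigl(1+(q-1)\log(1/\delta(T))\bigr)^{q/2}$.

(b) *(Eldan–Gross with $L_2$-influences.)* For qubits,
$$\tau(|\nabla T|^q)\ge c\sqrt{q-1}\;\mathrm{Var}(T)\,\bigl[\log\bigl(1+1/M_2(T)\bigr)\bigr]^{q/2}.$$

(c) *(Erasing few sites removes the variance.)* For each $\eta>0$ there is $H\subseteq[n]$ with $\mathrm{Var}(E_HT)\le\eta$ and
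$$|H|\le\exp\Bigl[C\Bigl(\frac1{q-1}+\log m\Bigr)\Bigl(\frac{K_q(T)}\eta\Bigr)^{2/q}\Bigr].$$
For qubits and $q=2$ this gives $|H|\le e^{C\,\mathrm{Inf}(T)/\eta}$.

(d) *(KKL in every local dimension.)* $\displaystyle\delta(T)\ge c\,\mathrm{Var}(T)\frac{\log n}{n\log m}$.

For classical Boolean functions, (a) with a constant depending on $q$ is due to Eldan, Kindler, Lifshitz and Minzer [EKLM, Corollary 1.6]. The exponent $q/2$ in (a), the order of its constant as $q\downarrow1$, and the bound (d) are all optimal; see Section 4.

The next result is a quantum version of Bourgain's theorem [B], with the optimal rate obtained classically in [KKO].

**Theorem 3.** Let $T$ be Boolean and let $k\ge1$ be an integer. If $\|d_j\Pi_{\le k}T\|_2^2\le(128m)^{-2k}$ for every $j$, then
$$W_{>k}\ge c\,\frac{\mathrm{Var}(T)}{\sqrt k}\qquad\text{and}\qquad W_{>k}\ge c\,\frac{I_{\le k}}k .$$

Classically, (b) holds at $q=1$ with a positive constant [EG]. In the quantum setting it does not.

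**Theorem 4.** There are Boolean $T_1,T_2,\dots$ on qubits such that
$$\mathrm{Var}(T_i)\to1,\qquad W_2(T_i)\to4/\pi^2,\qquad \sup_i\tau(|\nabla T_i|)<\infty,$$
and yet $M_p(T_i)\to0$ for every $1<p<\infty$.

Thus the range $q>1$ in (b) is exact, and $M_1$ in (1) cannot be replaced by $M_p$ for any $p>1$. The Benjamini–Kalai–Schramm theorem [BKS] says that if the sum of squared influences tends to zero, then so does the weight on each fixed nonzero level. Theorem 4 shows that this also fails for $L_p$-influences with $p>1$.

Three other natural strengthenings of (2) are false as well.

**Theorem 5.** The following hold for qubits.

(a) *(No Talagrand influence inequality.)* Let $\psi\ge0$ satisfy $\psi(0)=0$ and $\psi(x)=o(x)$ as $x\downarrow0$. An example is Talagrand's $\psi(x)=x/\log(e/x)$ [T]. Then $\sum_j\psi(\|d_jT\|_2^2)$ can be arbitrarily small for balanced Boolean $T$.

(b) *(No KKL for $p>2$.)* For each $2<p<\infty$ there are balanced Boolean $T$, with $n$ arbitrarily large, such that $\max_j\|d_jT\|_p^p\le C_p/n$.

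(c) *(No Friedgut junta theorem [F].)* There are balanced Boolean $T_n$ on $n$ qubits with $\mathrm{Inf}(T_n)\le2$ such that $\|T_n-G_n\|_2^2\ge1-1/e-o(1)$ whenever $G_n$ acts on $o(n)$ qubits.

Classically, Corollary 2(c) with $q=m=2$ is a consequence of Friedgut's theorem. So that consequence survives, although the junta theorem does not.

### 1.4 Method

We build on the strategy of [JLLZ2]. The commutator derivatives of $T$ anticommute with $T$, whereas a low-degree operator with small influences nearly commutes with all low-degree operators. That paper also uses heat-semigroup test operators, Lipschitz functional calculus, and a qubit estimate similar to Lemma 8 below.

Here we localize the commutator estimate and prove it by counting. We then clip the test fields so that they are both bounded and nearly commuting. This gives a single inequality, Proposition 10, which we apply at each scale separately. Hypercontractivity is not used.

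## 2. Derivations and test fields

Let $h_1,\dots,h_{m^2}$ be a self-adjoint orthonormal basis of $M_m(\mathbb C)$ for the normalized trace. Then $\sum_ah_aXh_a=m^2\tau(X)1$. For $\alpha=(j,a)$, let $h_\alpha$ be $h_a$ acting on site $j$, and put
$$\partial_\alpha X=\frac{i}{\sqrt2\,m}[h_\alpha,X].$$
Each $\partial_\alpha$ is a skew-adjoint derivation that preserves self-adjointness. Expanding the double commutator gives $-\sum_a\partial_{(j,a)}^2=d_j$. Hence $\sum_\alpha\partial_\alpha^*\partial_\alpha=\Delta$.

The map $\partial_{(j,a)}$ commutes with $E_i$ for $i\ne j$, and $E_j\partial_{(j,a)}=\partial_{(j,a)}E_j=0$. So it commutes with every $E_H$, $\Pi_l$ and $P_t$.

A *field* is a tuple $B=(B_\alpha)$ of self-adjoint elements of $\mathcal M$. Fields form a real Hilbert space with inner product $\langle B,B'\rangle=\sum_\alpha\tau(B_\alpha B'_\alpha)$ and norm $\|\cdot\|_2$. We also use the norm $\|B\|_\infty=\|\sum_\alpha B_\alpha^2\|_\infty^{1/2}$, which is the operator norm of the column $B$. Linear maps, products and commutators act on tuples componentwise.

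For self-adjoint $X$, let $\partial X=(\partial_\alpha X)$. Since $\|\Pi_l\partial X\|_2^2=l\,W_l(X)$, Cauchy–Schwarz level by level gives
$$|\langle\partial X,B\rangle|\le\|X\|_2\,\|\Delta^{1/2}B\|_2.\tag{3}$$

Put $\Gamma(X)=\sum_\alpha(\partial_\alpha X)^2$. Then
$$2\Gamma(X)=X\Delta X+(\Delta X)X-\Delta(X^2)=\sum_j\Bigl((d_jX)^2+E_j\bigl((d_jX)^2\bigr)\Bigr)\ge|\nabla X|^2.\tag{4}$$
The first equality is the Leibniz rule. The second follows by writing $X=E_jX+d_jX$ in the $j$-th term.

The next two lemmas are standard semigroup estimates; compare [RWZ, JLLZ1, CL].

**Lemma 6.** Let $X=X^*$, $\|X\|_\infty\le1$ and $0\le s<t$. Put
$$B=\partial\int_s^tP_rX\,dr,\qquad w=\langle X,(P_s-P_t)X\rangle .$$
Then $\langle\partial X,B\rangle=w$, and
$$\|B\|_\infty\le\sqrt{2t}-\sqrt{2s},\qquad \|\Delta^{1/2}B\|_2^2\le w,\qquad \|B\|_2^2\le(t-s)w .$$
Moreover, for $k\ge1$,
$$\|\Pi_{>k}B\|_2^2\le\min\Bigl((t-s)e^{-sk}w,\ \tfrac1k\|\Pi_{>k}X\|_2^2\Bigr).$$

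*Proof.* The maps $P_u$ are unital and completely positive. By (4) and the Kadison–Schwarz inequality,
$$\frac d{du}P_u\bigl((P_{r-u}X)^2\bigr)=2P_u\Gamma(P_{r-u}X)\ge2\Gamma(P_rX).$$
Integrating over $0\le u\le r$ gives $2r\Gamma(P_rX)\le P_r(X^2)\le1$. Thus $\|\partial P_rX\|_\infty\le(2r)^{-1/2}$. Integrating in $r$ gives the bound on $\|B\|_\infty$.

Let $\mu(l)=e^{-sl}-e^{-tl}$. Then $\langle\partial X,B\rangle=\sum_l\mu(l)W_l(X)=w$. Also $\Pi_0B=0$, and $\|\Pi_lB\|_2^2=\mu(l)^2W_l(X)/l$ for $l\ge1$. The remaining bounds follow from $0\le\mu(l)\le\min(1,(t-s)le^{-sl})$. ∎

Write $\nu(t)=\langle T,(\mathrm{id}-P_t)T\rangle$. Since $\frac12\min(1,x)\le1-e^{-x}\le\min(1,x)$,
$$\tfrac12\mathcal N(D)\le\nu(1/D)\le\mathcal N(D).\tag{5}$$

**Lemma 7.** For Boolean $T$ and $1\le q\le2$, we have $K_q(T)\le8\tau(|\nabla T|^q)$.

*Proof.* Let $Y=\int_0^tP_rT\,dr$, and form the columns $x=(d_jT)_j$ and $y=(d_jY)_j$. Then $\nu(t)=\tau(x^*y)$. By (4) and Lemma 6, $\|y\|_\infty\le2\sqrt t$ and $\|y\|_2^2=\|\partial Y\|_2^2\le t\nu(t)$.

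Let $x=vG$ be the polar decomposition, so $G=|\nabla T|$. Let $e=\mathbf 1_{[0,t^{-1/2}]}(G)$. By Hölder's inequality,
$$\nu(t)=\tau(Gv^*y)\le\|Ge\|_2\sqrt{t\nu(t)}+2\sqrt t\,\tau(G(1-e)).$$
The first term is at most $\frac12\nu(t)+\frac t2\tau(G^2e)$. Hence
$$\nu(t)\le t\,\tau(G^2e)+4\sqrt t\,\tau(G(1-e))\le4t^{q/2}\tau(G^q).$$
Now apply (5). ∎

## 3. The test inequality

**Lemma 8 (commutators).** Let $D\ge1$ and let $k\ge1$ be an integer. Let $A,B\in\mathcal M$ satisfy $A=\Pi_{\le D}A$ and $B=\Pi_{\le k}B=E_HB$. If $\|d_jA\|_2^2\le\delta$ for all $j\notin H$, then
$$\|[A,B]\|_2\le\bigl(8m(1+D/k)\bigr)^k\sqrt\delta\,\|B\|_2 .$$

*Proof.* Use the Weyl basis $(U_s)$, $s\in(\mathbb Z_m^2)^n$, built from tensor products of shift and clock matrices. For qubits these are the Pauli strings, up to phases. The basis is orthonormal, $U_sU_u$ is a unimodular multiple of $U_{s+u}$, and $d_jU_s=\mathbf 1_{s_j\ne0}U_s$. Let $|s|$ be the size of the support of $s$. Write
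$$A=\sum_{|s|\le D}a_sU_s,\qquad B=\sum_{|u|\le k}b_uU_u,\qquad Q=\sum_{i\le k}\binom{\lfloor D\rfloor+k}i\le\bigl(e(1+D/k)\bigr)^k.$$

Given a pair $(s,u)$, let $z$ be the restriction of $s$ to the sites where $s_j=-u_j\ne0$. Write $s=s'+z$ and $u=u'-z$. Then:

- $|z|\le k$, and $s',u'$ vanish on $\operatorname{supp}z$;
- $s+u=s'+u'$, and $\operatorname{supp}u'\subseteq\operatorname{supp}(s'+u')$.

On $\operatorname{supp}z$, the local factors of $U_s$ and $U_u$ are inverse to each other up to a scalar, so they commute. Hence $[U_s,U_u]=0$ unless the supports of $s'$ and $u'$ meet. Call $(s',u')$ *admissible* if it arises in this way and the two supports meet.

An admissible pair with a given sum $w$ is determined by $u'$. We have $|u'|\le k$, $\operatorname{supp}u'\subseteq\operatorname{supp}w$ and $|w|\le\lfloor D\rfloor+k$. So there are at most $Qm^{2k}$ admissible pairs with sum $w$.

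Define $\tilde a(s')=\sum_z|a_{s'+z}|^2$, where the sum is over all $z$ with $|z|\le k$ and support disjoint from that of $s'$. Define $\tilde b(u')$ in the same way. By Cauchy–Schwarz in $z$, the coefficient of $U_w$ in $[A,B]$ has modulus at most
$$2\sum_{\substack{(s',u')\text{ admissible}\\ s'+u'=w}}\sqrt{\tilde a(s')\,\tilde b(u')}.$$
Apply Cauchy–Schwarz again, sum over $w$, and use that the supports meet at some site $j$:
$$\|[A,B]\|_2^2\le4Qm^{2k}\sum_j\Bigl(\sum_{s':\,s'_j\ne0}\tilde a(s')\Bigr)\Bigl(\sum_{u':\,u'_j\ne0}\tilde b(u')\Bigr).$$

A string $s$ with $|s|\le D$ has at most $Q$ decompositions $s'+z$ with disjoint supports and $|z|\le k$. A string $u$ with $|u|\le k$ has at most $2^k$. So the two brackets are at most $Q\|d_jA\|_2^2$ and $2^k\|d_jB\|_2^2$.

Finally, $d_jB=0$ for $j\in H$, and $\sum_j\|d_jB\|_2^2\le k\|B\|_2^2$. Therefore
$$\|[A,B]\|_2^2\le4kQ^2(2m^2)^k\delta\|B\|_2^2 .$$
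The claim follows from $4k\le4^k$ and $8e^2<64$. ∎

Truncating the degree of a field can destroy its operator-norm bound. The next lemma restores that bound without increasing any commutator.

**Lemma 9 (clipping).** Let $\pi_b$ be the nearest-point projection, in the Hilbert space of fields, onto $\{B:\|B\|_\infty\le b\}$. Then $\pi_b$ is $1$-Lipschitz. For every self-adjoint $A$ and every field $B$,
$$\|[A,\pi_bB]\|_2\le\|[A,B]\|_2,\qquad \|\Delta^{1/2}\pi_bB\|_2\le\|\Delta^{1/2}B\|_2 .$$

*Proof.* The projection onto a closed convex set is $1$-Lipschitz. For a unitary $U$, the map $B\mapsto UBU^*$ is an isometry preserving the set, so it commutes with $\pi_b$. Hence
$$\|U(\pi_bB)U^*-\pi_bB\|_2\le\|UBU^*-B\|_2 .$$
Take $U=e^{isA}$, divide by $|s|$ and let $s\to0$. This gives the first inequality. For the second, take $A=h_\alpha$, square, and sum over $\alpha$. ∎

**Proposition 10.** Let $T$ be Boolean, let $D,D'\ge1$, and let $k\ge1$ be an integer. Suppose that $\|d_j\Pi_{\le D}T\|_2^2\le\delta$ for $j\notin H$, and put
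$$\varepsilon=\bigl(8m(1+D/k)\bigr)^k\sqrt\delta .$$
Then every field $B$ with $E_HB=B$ and $\|B\|_\infty\le b$ satisfies
$$
\begin{aligned}
|\langle\partial T,B\rangle|\le{}&8b\sqrt{I_{\le D}W_{>D}}+2\bigl(\sqrt{W_{>D}}+\sqrt{W_{>D'}}\bigr)\|\Delta^{1/2}B\|_2\\
&+\sqrt{I_{\le D'}}\,\|\Pi_{>k}B\|_2+2\varepsilon\sqrt{I_{\le D}}\,\|B\|_2 .
\end{aligned}
$$

*Proof.* Let $A=\Pi_{\le D}T$ and $\tilde B=\pi_b\Pi_{\le k}B$. Since $\pi_bB=B$, Lemmas 8 and 9 give
$$
\begin{gathered}
\|\tilde B\|_\infty\le b,\qquad \|B-\tilde B\|_2\le\|\Pi_{>k}B\|_2,\\
\|\Delta^{1/2}\tilde B\|_2\le\|\Delta^{1/2}B\|_2,\qquad \|[A,\tilde B]\|_2\le\varepsilon\|B\|_2.
\end{gathered}\tag{6}
$$
Let $\varphi(x)=\max(-1,\min(1,2x))$, $F=\varphi(A)$ and $e=\mathbf 1_{(-1/2,1/2)}(A)$. We split
$$\langle\partial T,B\rangle=\langle\partial T,B-\tilde B\rangle+\langle\partial(T-F),\tilde B\rangle+\langle\partial F,\tilde B\rangle .$$

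*First term.* Write $T=\Pi_{\le D'}T+\Pi_{>D'}T$. Use Cauchy–Schwarz for the first part and (3) for the second. By (6),
$$|\langle\partial T,B-\tilde B\rangle|\le\sqrt{I_{\le D'}}\,\|\Pi_{>k}B\|_2+2\sqrt{W_{>D'}}\,\|\Delta^{1/2}B\|_2 .$$

*Second term.* Let $p_\lambda$ and $p'_\mu$ be the spectral projections of $A$ and $T$. For any function $g$,
$$\|g(A)-g(T)\|_2^2=\sum_\lambda\sum_{\mu=\pm1}|g(\lambda)-g(\mu)|^2\,\tau(p_\lambda p'_\mu),$$
and the weights $\tau(p_\lambda p'_\mu)$ are nonnegative. We have $\|A-T\|_2^2=W_{>D}$ and $\varphi(T)=T$. The function $\varphi$ is $2$-Lipschitz, and $|\lambda-\mu|\ge\frac12$ when $|\lambda|<\frac12$. It follows that
$$\|T-F\|_2\le2\sqrt{W_{>D}},\qquad \tau(e)\le4W_{>D}.\tag{7}$$
By (3) and (6), the second term has modulus at most $2\sqrt{W_{>D}}\,\|\Delta^{1/2}B\|_2$.

*Third term.* Work in an orthonormal eigenbasis of $A$, with eigenvalues $\lambda_x$. Since $\partial_\alpha$ is a commutator,
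$$(\partial_\alpha F)_{xy}=\kappa_{xy}(\partial_\alpha A)_{xy},\qquad \kappa_{xy}=\frac{\varphi(\lambda_x)-\varphi(\lambda_y)}{\lambda_x-\lambda_y}\in[0,2],$$
where we set $\kappa_{xy}=0$ if $\lambda_x=\lambda_y$. Suppose neither eigenvalue lies in $(-\frac12,\frac12)$. Then either they have the same sign and $\kappa_{xy}=0$, or $|\lambda_x-\lambda_y|\ge1$. So in all cases
$$\kappa_{xy}\le2\bigl(e_{xx}+e_{yy}+|\lambda_x-\lambda_y|\bigr).$$
Cauchy–Schwarz over $(\alpha,x,y)$ gives
$$|\langle\partial F,\tilde B\rangle|\le2\|\partial A\|_2\bigl(\|e\tilde B\|_2+\|\tilde Be\|_2+\|[A,\tilde B]\|_2\bigr).$$
Here $\|\partial A\|_2^2=I_{\le D}$. By (6) and (7),
$$\|e\tilde B\|_2^2=\|\tilde Be\|_2^2=\tau\Bigl(e\sum_\alpha\tilde B_\alpha^2\Bigr)\le4b^2W_{>D}.$$
So the third term has modulus at most $8b\sqrt{I_{\le D}W_{>D}}+2\varepsilon\sqrt{I_{\le D}}\|B\|_2$. Adding the three bounds proves the proposition. ∎

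## 4. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* The upper bound is Lemma 7. For the lower bound, put
$$f=E_HT,\qquad K=K_q(T),\qquad L=\log(1/\delta),\qquad \theta=q-1,\qquad \lambda=\Lambda-1 .$$
We have $\|f\|_\infty\le1$ and $W_l(f)\le W_l(T)$ for every $l$. In particular $\mathrm{Var}(f)\le\mathcal N(1)\le K$, which settles the case $\lambda<900$. So assume $\lambda\ge900$. Then $\theta>0$ and $L=\lambda(\log m+1/\theta)$.

**Step 1: parameters at one scale.** Fix $t\le1$ with $u:=t\lambda\ge900$. Set
$$k=\lceil\sqrt u/t\rceil,\qquad R=e^{\sqrt u/(6\theta)},\qquad D=R/t,\qquad D'=e^{tk}/t .$$
Then $1/t\le k\le2\sqrt u/t$ and $D/k\le R$. Also $\log(16m)\le5\log m\le\frac{\sqrt u}6\log m$. Therefore
$$3k\log(16mR)\le\frac{6\sqrt u}t\cdot\frac{\sqrt u}6\Bigl(\log m+\frac1\theta\Bigr)=L,$$
that is, $(16mR)^{3k}\delta\le1$. This has two consequences.

- $D\le kR\le1/\delta$, so the influence hypothesis of Proposition 10 holds.
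- The number $\varepsilon$ in Proposition 10 satisfies $\varepsilon^2R\le(16mR)^{2k}\delta R\le1$.

**Step 2: the weight at that scale.** Let
$$B=\partial\int_t^{2t}P_rf\,dr,\qquad w=w(t)=\langle f,(P_t-P_{2t})f\rangle .$$
Then $E_HB=B$, so $\langle\partial T,B\rangle=\langle\partial f,B\rangle=w$. By Lemma 6,
$$\|B\|_\infty\le\sqrt t,\qquad \|\Delta^{1/2}B\|_2^2\le w,\qquad \|B\|_2^2\le tw,\qquad \|\Pi_{>k}B\|_2^2\le w/D' .$$
Apply Proposition 10. Use $W_{>D}\le\mathcal N(D)$ and $I_{\le D}\le D\mathcal N(D)$, and the same for $D'$. This gives
$$w\le8\sqrt R\,\mathcal N(D)+4\sqrt{\mathcal N(D)\,w}+3\sqrt{\mathcal N(D')\,w}.$$
The last two terms sum to at most $w/2+16\mathcal N(D)+9\mathcal N(D')$. Hence
$$w\le48\sqrt R\,\mathcal N(D)+18\,\mathcal N(D')\le Kt^{q/2}\bigl(48R^{-\theta/2}+18e^{-qtk/2}\bigr).$$
Now $R^{-\theta/2}=e^{-\sqrt u/12}$, $tk\ge\sqrt u$, and $t^{q/2}\le u\lambda^{-q/2}$. So
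$$w(t)\le66\,K\lambda^{-q/2}\,u\,e^{-\sqrt u/12}.\tag{8}$$

**Step 3: summing over scales.** Let $t_i=2^{-i}$, and let $i_0\ge0$ be the largest index with $t_{i_0}\lambda\ge900$. Telescoping gives
$$(1-e^{-2})\mathrm{Var}(f)\le\langle f,(\mathrm{id}-P_2)f\rangle=\sum_{i=0}^{i_0}w(t_i)+\langle f,(\mathrm{id}-P_{t_{i_0}})f\rangle .$$
The numbers $u=t_i\lambda$ form a geometric progression of ratio $2$ in $[900,\infty)$. By (8), the sum is therefore at most $CK\lambda^{-q/2}$. By (5), the last term is at most $\mathcal N(1/t_{i_0})\le K(1800/\lambda)^{q/2}$. Since $\lambda\ge\Lambda/2$, the theorem follows. ∎

*Proof of Corollary 2.*

(a) Take $H=\emptyset$ and $\delta=\delta(T)$.

(b) Put $L=\log(1/\delta(T))$. Since $M_2(T)\ge\delta(T)^2$, we have $\log(1+1/M_2(T))\le2(1+L)$. Combine this with (a), the bound $1+(q-1)L\ge(q-1)(1+L)$, and $(q-1)^{q/2}\ge c\sqrt{q-1}$.

(c) With $c$ as in Theorem 1, choose $\delta$ so that
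$$\log\frac1\delta=\Bigl(\frac1{q-1}+\log m\Bigr)\Bigl(\frac{K_q(T)}{c\eta}\Bigr)^{2/q}.$$
Let $H=\{j:\|d_j\Pi_{\le1/\delta}T\|_2^2>\delta\}$. Theorem 1 gives $\mathrm{Var}(E_HT)\le\eta$. Also $|H|\delta\le I_{\le1/\delta}\le1/\delta$, so $|H|\le\delta^{-2}$.

(d) The claim is immediate if $\delta(T)\ge n^{-1/2}$. Otherwise, Theorem 1 with $q=2$ and $H=\emptyset$ gives
$$n\,\delta(T)\ge\mathrm{Inf}(T)\ge c\,\mathrm{Var}(T)\frac{\log n}{\log m}.\qquad∎$$

**Sharpness.** Classical functions embed in $\mathcal M$ as diagonal matrices.

Split $n=wm^w$ sites into $m^w$ tribes of size $w$, and let $T=1$ exactly when all sites of some tribe take the value $0$. Then
$$\mathrm{Var}(T)\ge\tfrac34,\qquad \delta(T)\le4m^{-w}\le\frac{4\log n}{n\log m},\qquad \tau(|\nabla T|^q)\le\mathrm{Inf}(T)^{q/2}\le(4w)^{q/2}.$$
So (d) and the exponent $q/2$ in (a) are optimal.

For majority on $n$ bits, $\delta(T)\asymp n^{-1/2}$ and $\tau(|\nabla T|^q)\asymp n^{(q-1)/2}$. Take $\log n\approx1/(q-1)$. Together with (a), this shows that the best constant $c_q$ in
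$$\tau(|\nabla T|^q)\ge c_q\mathrm{Var}(T)\bigl(\log(1/\delta(T))\bigr)^{q/2}$$
has order exactly $\sqrt{q-1}$ as $q\downarrow1$.

## 5. Proof of Theorem 3

Put $I=I_{\le k}$ and $W=W_{>k}$. We use Proposition 10 with $H=\emptyset$, $D=D'=k$ and $\delta=(128m)^{-2k}$, so that $\varepsilon=8^{-k}$.

For $1/k\le t\le1$, take $B=\partial\int_0^tP_rT\,dr$. By Lemma 6, $\langle\partial T,B\rangle=\nu(t)$ and
$$\|B\|_\infty\le\sqrt{2t},\qquad \|\Delta^{1/2}B\|_2^2\le\nu(t),\qquad \|B\|_2^2\le t\nu(t),\qquad \|\Pi_{>k}B\|_2^2\le W/k\le tW .$$
Therefore
$$\nu(t)\le13\sqrt{tIW}+4\sqrt{W\nu(t)}+2\varepsilon\sqrt{tI\nu(t)} .$$
The last two terms sum to at most $\nu(t)/2+16W+4\varepsilon^2tI$. Hence
$$\nu(t)\le26\sqrt{tIW}+32W+8\varepsilon^2tI.\tag{9}$$

First take $t=1/k$ and put $x=I/k$. By (5), $\nu(1/k)\ge x/2$. Since $8\varepsilon^2\le1/8$, inequality (9) gives $\frac38x\le26\sqrt{xW}+32W$. Thus $x\le CW$, which is the second assertion.

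Now take $t=1$ in (9), and use $I\le CkW$ and $\varepsilon^2k\le1$. We get
$$\tfrac12\mathrm{Var}(T)\le\nu(1)\le C\sqrt k\,W .\qquad∎$$

Majority on a large number of bits has $W_{>k}\asymp k^{-1/2}$, so the rate is optimal.

## 6. Failure at the endpoint: proof of Theorem 4

Start from the product of two majorities, on two separate registers. When the first register crosses its threshold, the operator on the second must pass from $-\mathrm{Maj}$ to $+\mathrm{Maj}$. We make this passage gradual by rotating through an operator $V$ that anticommutes with majority and has small average influence.

Fix an integer $\ell\ge2$ and an odd integer $r\ge\ell^8$. Let $b$ be odd and put $N=rb$. In this section $o(1)$ and $O(\cdot)$ refer to $b\to\infty$ with $\ell,r$ fixed, while $C$ remains absolute.

Index the standard basis of $N$ qubits by $x\in\{\pm1\}^N$, with uniform measure $\mathbb P$. Split the coordinates into $r$ blocks of size $b$. Let $S_i(x)$ be the block sums and $S=\sum_iS_i$. Each $S_i$ and each signed sum $\sum_i\pm S_i$ is odd, hence nonzero. Write $x^j$ for $x$ with coordinate $j$ negated.

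**Lemma 11.** For large $b$ there is an involution $v$ of $\{\pm1\}^N$ with these properties.

(i) $v(x)$ is obtained from $x$ by negating some whole blocks, and $S(v(x))$ and $S(x)$ have opposite signs.

(ii) The permutation matrix $V$ of $v$ satisfies $\sum_j\|d_jV\|_1\le3N/\ell^4$.

*Proof.* Marton's inequality [M] states that a probability measure on $\{\pm1\}^r$ with relative entropy $h$ with respect to the uniform measure can be coupled to the uniform measure with expected Hamming distance at most $\sqrt{rh/2}$.

Let $Q\subset\{\pm1\}^r$ contain half the points. The uniform measures on $Q$ and $Q^c$ both have $h=\log2$. So they can be coupled to each other with expected distance at most $2\sqrt r$. By Birkhoff's theorem, some optimal coupling is a bijection. For each such $Q$ we can therefore fix an involution $\iota_Q$ of $\{\pm1\}^r$ that exchanges $Q$ and $Q^c$ and has average displacement at most $2\sqrt r$.

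For $x\in\{\pm1\}^N$ put
$$y(x)=(\operatorname{sign}S_i(x))_i,\qquad Q(x)=\Bigl\{y:\sum_iy_i|S_i(x)|>0\Bigr\}.$$
The set $Q(x)$ contains half the points. Obtain $v(x)$ by negating those blocks $i$ at which $y(x)$ and $\iota_{Q(x)}(y(x))$ differ. This preserves every $|S_i|$, and hence $Q(x)$. So $v$ is an involution satisfying (i).

The vector $y(x)$ is uniform and independent of $(|S_i(x)|)_i$. Hence
$$\sum_j\mathbb P\bigl(v(x)_j\ne x_j\bigr)\le2b\sqrt r\le2N/\ell^4 .$$
With probability $1-o(1)$, all the $S_i(x)$ and all $2^r$ signed sums exceed $2$ in modulus. For such $x$ and every $j$, we have $y(x^j)=y(x)$ and $Q(x^j)=Q(x)$. Therefore $v(x^j)=v(x)^j$.

Let $X_j,Y_j,Z_j$ be the Pauli matrices at site $j$. Then
$$d_jV=\frac14\sum_{\sigma\in\{X_j,Y_j,Z_j\}}(V-\sigma V\sigma).$$
Each difference has operator norm at most $2$. The $Z_j$ term kills the basis vector $x$ if $v(x)_j=x_j$. The $X_j$ term kills it if $v(x^j)=v(x)^j$. Since $Y_j=iX_jZ_j$, the $L_1$ norm of the $Y_j$ term is at most the sum of the other two. Thus
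$$\|d_jV\|_1\le\mathbb P\bigl(v(x)_j\ne x_j\bigr)+\mathbb P\bigl(v(x^j)\ne v(x)^j\bigr).$$
Summing over $j$ gives (ii). ∎

**The construction.** Define diagonal matrices
$$g=\operatorname{sign}S,\qquad \mathsf s=\sin\vartheta,\qquad \mathsf c=\cos\vartheta,\qquad\text{where }\vartheta=\tfrac\pi2\max\bigl(-1,\min(1,S/\ell)\bigr).$$
By Lemma 11, $V=V^*$, $V^2=1$ and $Vg=-gV$. Define the sets
$$\Sigma=\{|S|<\ell+2\},\qquad \Omega=\Bigl\{\min_\pm\Bigl|\sum_i\pm S_i\Bigr|<\ell\Bigr\},\qquad \Omega^+=\Bigl\{\min_\pm\Bigl|\sum_i\pm S_i\Bigr|<\ell+2\Bigr\},$$
where the minima run over all choices of signs. Every signed sum has the law of $S$, so
$$\mathbb P(\Sigma)\le C\ell/\sqrt N,\qquad \mathbb P(\Omega^+)\le2^r\,\mathbb P(\Sigma)=O(N^{-1/2}).\tag{10}$$

On $2N$ qubits, put
$$G=\mathsf s\otimes\mathsf s+\mathsf c\otimes V+V\otimes\mathsf c,\qquad J=\mathbf 1_\Omega\otimes\mathbf 1_\Omega,\qquad T=G(1-J)+J .$$

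**$T$ is Boolean.** The set $\Omega$ is invariant under negating blocks, so $\mathbf 1_\Omega$ commutes with $V$, $\mathsf s$ and $\mathsf c$. Off $\Omega$ we have $\mathsf s=g$ and $\mathsf c=0$. On the invariant subspace given by $1\otimes\mathbf 1_{\Omega^c}$, we therefore have $G=\mathsf s\otimes g+\mathsf c\otimes V$. There
$$G^2=(\mathsf s^2+\mathsf c^2)\otimes1+\mathsf{sc}\otimes(gV+Vg)=1 .$$
The same holds on the range of $\mathbf 1_{\Omega^c}\otimes1$. These two subspaces span the range of $1-J$. Hence $T=T^*$ and $T^2=1$.

**Variance and level two.** On $\Omega^c\times\Omega^c$ we have $T=g\otimes g$. By (10), $\|T-g\otimes g\|_2=o(1)$. Also $\tau(g)=0$ and $W_1(g)=(\mathbb E|S|)^2/N\to2/\pi$. Hence
$$\mathrm{Var}(T)=1-o(1),\qquad W_2(T)=4/\pi^2+o(1).$$

**Derivatives.** By symmetry it suffices to treat sites $j$ in the first register. Write $d_jT=\alpha_j+\beta_j+\gamma_j$, where
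$$\alpha_j=d_j\mathsf s\otimes\mathsf s+d_j\mathsf c\otimes V,\qquad \beta_j=d_jV\otimes\mathsf c,\qquad \gamma_j=d_j\bigl(J(1-G)\bigr).$$
These operators have the following properties.

- Negating one coordinate changes $\vartheta$ by at most $\pi/\ell$, and does not change it if $x\notin\Sigma$. So $\|\alpha_j\|_\infty\le\pi/\ell$, and every $\alpha_j$ is supported on the projection $\mathbf 1_\Sigma\otimes1$.
- We have $0\le\mathsf c\le\mathbf 1_\Sigma$ and $\|d_jV\|_\infty\le2$. So $\|\beta_j\|_p^p\le2\,\mathbb P(\Sigma)\|d_jV\|_1$ for $1\le p\le2$.
- We have $\|\gamma_j\|_\infty\le8$. A single-site Pauli matrix maps the span of $\Omega$ into the span of $\Omega^+$. So every $\gamma_j$ is supported on $\mathbf 1_{\Omega^+}\otimes\mathbf 1_{\Omega^+}$, which has trace $O(1/N)$.

Uniformly in $1\le p\le2$, it follows that
$$\|d_jT\|_p^p\le\frac{C\ell}{\sqrt N}\bigl(\ell^{-p}+\|d_jV\|_1\bigr)+O(1/N).$$
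Square and sum, using $\|d_jV\|_1^2\le2\|d_jV\|_1$ and Lemma 11(ii):
$$M_p(T)\le C\bigl(\ell^{2-2p}+\ell^{-2}\bigr)+o(1).\tag{11}$$

The expression $\tau\bigl((\sum_j|x_j|^2)^{1/2}\bigr)$ is the trace norm of the column $(x_j)$, so it obeys the triangle inequality. The columns $(\alpha_j)$, $(\beta_j)$ and $(\gamma_j)$ contribute at most
$$\mathbb P(\Sigma)\sqrt N\,\frac\pi\ell\le C,\qquad \mathbb P(\Sigma)\Bigl(\sum_j\|d_jV\|_2^2\Bigr)^{1/2}\le\frac C\ell,\qquad 8\sqrt N\cdot O(1/N)=o(1),$$
respectively. Hence $\tau(|\nabla T|)\le C+o(1)$.

For each $\ell$, choose $b$ so large that all the $o(1)$ terms have modulus below $1/\ell$. Then let $\ell\to\infty$. By (11), $M_p\to0$ for $1<p\le2$. For $p>2$, use $\|d_jT\|_p^p\le2^{p-2}\|d_jT\|_2^2$. ∎

## 7. Proof of Theorem 5

Parts (a) and (b) use an address function whose address varies continuously.

Fix integers $h\ge1$, $r\ge2$ and $N\ge r^2$. Take one *target* qubit for each $v\in\{0,\dots,r\}^h$, and order these points linearly. Write $v\sim v'$ if $\|v-v'\|_\infty=1$. Put
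$$A_v=X_v\prod_{v'\sim v,\ v'<v}Z_{v'} .$$
Each $A_v$ is a balanced Boolean operator, and $A_vA_{v'}=-A_{v'}A_v$ whenever $v\sim v'$.

Take also $h$ blocks of $N$ *control* qubits, with block sums $S_i(x)$. Let $\Phi$ be the standard normal distribution function. Let $\chi(u)=\cos(\pi u/2)$ for $|u|\le1$, and $\chi(u)=0$ otherwise. Define
$$u_i(x)=r\,\Phi\bigl(S_i(x)/\sqrt N\bigr),\qquad a_v(x)=\prod_{i=1}^h\chi(u_i(x)-v_i),\qquad T=\sum_va_v\otimes A_v ,$$
where $a_v$ acts diagonally on the control qubits.

For each $x$ we have $\sum_va_v(x)^2=1$. At most $2^h$ coefficients are nonzero, and their indices are pairwise adjacent. So each block $T(x)=\sum_va_v(x)A_v$ is balanced and Boolean, and hence so is $T$.

For a target qubit $v$, the block $d_vT(x)$ has norm at most $2$, and it vanishes unless $\|u(x)-v\|_\infty<2$. By the Berry–Esseen theorem,
$$\mathbb P(|u_i-v_i|<2)\le4/r+C/\sqrt N\le C/r,$$
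and these events are independent for different $i$.

For a control qubit $j$, the blocks of $d_jT$ are $(T(x)-T(x^j))/2$. They have norm at most $C_hr/\sqrt N$, because $\Phi$ and $\chi$ are Lipschitz. Altogether,
$$\|d_vT\|_p^p\le C_{h,p}\,r^{-h},\qquad \|d_jT\|_p^p\le C_{h,p}\bigl(r/\sqrt N\bigr)^p.\tag{12}$$

**(a)** Take $h=1$ and $p=2$. Let $\psi^*(x)=\sup_{y\le x}\psi(y)$, which is also $o(x)$. By (12),
$$\sum_j\psi(\|d_jT\|_2^2)\le(r+1)\,\psi^*(C/r)+N\,\psi^*(Cr^2/N).$$
Let $N\to\infty$ and then $r\to\infty$.

**(b)** Since $p>2$, we can choose $h\ge2$ with $p(h/2-1)\ge h$. Take $N=r^h$. Then $n=(r+1)^h+hr^h\le C_hr^h$, and both bounds in (12) are at most $C_p/n$. Let $r\to\infty$.

**(c)** Take $N=n-1$ control qubits with sum $S$, and one target qubit. Put
$$T_n=\cos(S/\sqrt N)\otimes X+\sin(S/\sqrt N)\otimes Z .$$
This operator is balanced and Boolean. The target has influence $1$, and each control has influence $\sin^2(N^{-1/2})\le1/N$. So $\mathrm{Inf}(T_n)\le2$.

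Tracing out one control removes its term from $S$ and multiplies the operator by $\cos(N^{-1/2})$. So the orthogonal projection of $T_n$ onto the operators acting on any given $k$ qubits has squared norm at most $\cos^{2(N-k)}(N^{-1/2})$. For $k=o(n)$ this tends to $1/e$. ∎

## References

[B] J. Bourgain, *On the distribution of the Fourier spectrum of Boolean functions*, Israel J. Math. 131 (2002), 269–276.

[BGX] D. P. Blecher, L. Gao, B. Xu, *Geometric influences on quantum Boolean cubes*, arXiv:2409.00224.

[BKS] I. Benjamini, G. Kalai, O. Schramm, *Noise sensitivity of Boolean functions and applications to percolation*, Publ. Math. IHÉS 90 (1999), 5–43.

[CL] F. Chang, P. Li, *Quantum Talagrand-type inequalities via variance decay*, arXiv:2601.01900.

[DGOYZ] Y. Dong, L. Gao, F. Ou, P. Yao, H. Zhou, *Dimension-free approximate tensorization of quantum hypercontractivity for qudit depolarizing semigroups*, arXiv:2606.17729.

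[EG] R. Eldan, R. Gross, *Concentration on the Boolean hypercube via pathwise stochastic analysis*, Invent. Math. 230 (2022), 935–994.

[EKLM] R. Eldan, G. Kindler, N. Lifshitz, D. Minzer, *Isoperimetric inequalities made simpler*, Discrete Analysis 2025:7.

[F] E. Friedgut, *Boolean functions with low average sensitivity depend on few coordinates*, Combinatorica 18 (1998), 27–35.

[JLLZ1] Y. Jiao, W. Lin, S. Luo, D. Zhou, *Quantum KKL-type inequalities revisited*, arXiv:2411.12399.

[JLLZ2] Y. Jiao, W. Lin, S. Luo, D. Zhou, *The quantum KKL inequality*, arXiv:2609.21900.

[KKO] G. Kindler, N. Kirshner, R. O'Donnell, *Gaussian noise sensitivity and Fourier tails*, Israel J. Math. 225 (2018), 71–109.

[M] K. Marton, *A simple proof of the blowing-up lemma*, IEEE Trans. Inform. Theory 32 (1986), 445–446.

[MO] A. Montanaro, T. J. Osborne, *Quantum boolean functions*, Chicago J. Theoret. Comput. Sci. (2010); arXiv:0810.2435.

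[RWZ] C. Rouzé, M. Wirth, H. Zhang, *Quantum Talagrand, KKL and Friedgut's theorems and the learnability of quantum Boolean functions*, Comm. Math. Phys. 405 (2024), 95.

[T] M. Talagrand, *On Russo's approximate zero-one law*, Ann. Probab. 22 (1994), 1576–1587.
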